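\documentclass{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\Rs}{\mathbb{R}}
\newcommand{\Cs}{\mathbb{C}}
\newcommand{\Go}{\mathcal{G}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Do}{\mathcal{D}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Ko}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\res}{res}
\newcommand{\pf}{\noindent\textsl{Proof.\/} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Green's function and extended resolvent of the heat operator: estimates independent of the number of solitons}
\author{Claude}
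\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two solutions of a real heat equation with nonvanishing Wronskian are shown to generate a Green's function. Under local bounds on the coefficients, it is dominated by these solutions with an absolute constant. For every totally nonnegative multisoliton potential this gives an estimate of the total Green's function, and its asymptotics at infinity, uniformly in the number of solitons. The estimate extends to limits with infinitely many solitons. The constant in the previously known estimate is shown to grow exponentially with the number of solitons.
\end{abstract}

\section{Introduction}

Long waves with slow transverse variation are modelled by the KPII equation \cite{KP}
\begin{equation}
(u_t-6uu_{x_1}+u_{x_1x_1x_1})_{x_1}=-3u_{x_2x_2}.
\end{equation}
Its inverse scattering transform rests on the heat operator
\begin{equation}
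\Lo=-\partial_2+\partial_1^2-u(x),\qquad x=(x_1,x_2),\quad \partial_j=\partial_{x_j}.
\end{equation}
For real decaying potentials the spectral theory was built in \cite{ABF,Wick,Grin}; see \cite{Chen} for recent results on large data. Line solitons do not decay, so the study of their perturbations starts from a Green's function of the background, that is, from a kernel with
\begin{equation}
\Lo_x\Go(x,x')=\Lo^{\rm d}_{x'}\Go(x,x')=\delta(x-x'),\qquad \Lo^{\rm d}=\partial_2+\partial_1^2-u.\label{green}
\end{equation}
If $M(x,x';q)=e^{-q(x-x')}\Go(x,x')$ is tempered for some $q\in\Rs^2$, it is called an extended resolvent at $q$. We write throughout
\[
X=x_1-x_1',\qquad T=x_2-x_2',\qquad r=|x-x'|.
\]

Boiti, Pempinelli and Pogrebkov \cite{BPPgreen,BPP} constructed $M$ for a multisoliton potential with parameters $\kappa_1<\dots<\kappa_{\No}$. Their result holds for $q$ outside the polygon $\Po$ with vertices $(\kappa_n,\kappa_n^2)$; inside $\Po$ annihilators can occur \cite{BPPjost}. The values $q=(\Re k,\Re k^2)$, $k\in\Cs$, give the total Green's function used for scattering in \cite{BPPist,Wu}. In the form given by Wu \cite{Wu}, which accounts for the singularity at $x=x'$, its estimate reads
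\begin{equation}
|\Go(x,x',k)|\le C\bigl(1+|T|^{-1/2}\bigr)e^{q(x-x')}.\label{old}
\end{equation}
To our knowledge this is the best published bound. It is proved term by term from the expansion of the $\tau$-function, for totally positive soliton matrices, and $C$ depends on the potential. It therefore gives no information as the number of solitons grows, and its proof does not apply to potentials without such an expansion.

Here we remove these restrictions. We first show that any real heat operator having two solutions with nonvanishing Wronskian, under natural bounds on the coefficients, has a Green's function dominated by these solutions (Theorem~\ref{general}). No formula for $u$, no decay and no periodicity is needed. We then take any totally nonnegative multisoliton potential whose parameters lie in an interval of length $\ell$. For nonreal $k$ we prove
\begin{equation}
|\Go(x,x',k)|\le C\,\frac{\Lambda}{|\Im k|}\Bigl(\Lambda+\frac{\theta(T)}{\sqrt T}\Bigr)\left|\frac{\Phi(x,k)}{\Phi(x',k)}\right|,\qquad \Lambda=\ell+|\Im k|,\label{new}
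\end{equation}
where $\Phi$ is the Jost solution, $\theta$ is the step function and $C$ is an \emph{absolute} constant. Theorem~\ref{uniform} also gives a version that is uniform up to the real axis. Theorem~\ref{asympt} gives the leading term at infinity, again uniformly in the number of solitons. It shows that the weight in (\ref{new}) is the correct one and that the exact additional decay is $1/r$. As consequences, we obtain the extended resolvent outside $\Po$ without total positivity, show that the best constant in (\ref{old}) grows exponentially with the number of solitons, and construct Green's functions for infinite-soliton limits.

Several ideas have precedents. Expanding a function in a generating pair with variable coefficients goes back to Bers \cite{Bers}. Related maximum principles are used for planar dimer models in \cite{KS,CLR}. The reality of the zeros of the soliton wave function is known \cite{Mal,AG}. In one dimension, bounds independent of the number of solitons are obtained from Herglotz functions \cite{Mar}. For $u=0$ the asymptotics in Theorem~\ref{asympt} is known; see, e.g., \cite{Chen}.

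\section{Multisoliton potentials and their Jost solutions}

Let $\No=N_a+N_b$, $a<\kappa_1<\dots<\kappa_{\No}<b$ and $\ell=b-a$. Let $\Do$ be an $\No\times N_b$ matrix of full rank that is totally nonnegative (TNN), i.e., its maximal minors $\Do_I$ are nonnegative. Here $I$ runs over the $N_b$-element subsets of $\{1,\dots,\No\}$. Put $e_z(x)=e^{zx_1+z^2x_2}$ and
\[
\tau_I=\Do_I\prod_{\substack{i<j\\ i,j\in I}}(\kappa_j-\kappa_i)\prod_{n\in I}e_{\kappa_n},\qquad \tau=\sum_I\tau_I,\qquad u=-2\partial_1^2\log\tau.
\]
We use the average $\langle F\rangle=\tau^{-1}\sum_I\tau_IF_I$ and the polynomials $\pi_I(z)=\prod_{n\in I}(z-\kappa_n)$. The Jost and dual Jost solutions are
\begin{equation}
\Phi(x,z)=e_z\chi,\quad \Psi(x,z)=e_z^{-1}\xi,\qquad \chi=\langle\pi(z)\rangle,\quad \xi=\langle1/\pi(z)\rangle.
\end{equation}
Our spectral parameter is $-i$ times that of \cite{BPP}. We write $k=k_R+ik_I$.

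The function $\tau$ is the $x_1$-Wronskian of the $N_b$ functions $\sum_ne_{\kappa_n}\Do_{nj}$, and $\tau\Phi$ is the Wronskian of these functions and $e_z$. Crum's identity \cite{Crum} and the Binet--Cauchy formula therefore give
\begin{equation}
\Wr\bigl(\Phi(z_1),\dots,\Phi(z_s)\bigr)=\prod_{i<j}(z_j-z_i)\prod_ie_{z_i}\,\Bigl\langle\prod_i\pi(z_i)\Bigr\rangle.\label{crum}
\end{equation}

Two operations will be used repeatedly. First, multiplying the rows of $\Do$ by positive numbers gives another TNN matrix with the same $\kappa$'s. Second, for real $\nu$ the Galilean substitution $g(x)=e_\nu(x)g^\nu(x_1+2\nu x_2,x_2)$ preserves the form of $\Lo$ and turns $\partial_1-\nu$ into $\partial_1$. For solitons it shifts $\kappa_n$ and $z$ by $-\nu$.

\begin{lemma}\label{herglotz}
All zeros of $\chi(x,\cdot)$ lie in $(a,b)$, and
\begin{equation}
m(x,z):=\partial_1\log\Phi=z-\sum_j\frac{\mu_j}{z-\gamma_j},\qquad \sum_j\mu_j=-\frac u2\le\frac{\ell^2}4,\label{m}
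\end{equation}
with $\mu_j(x)>0$ and $\gamma_j(x)\in(a,b)$. If $d=\dist(z,[a,b])>0$, then
\begin{equation}
|m-z|\le\frac{\ell^2}{4d},\qquad|\partial_1m|\le\ell^2\Bigl(1+\frac\ell d\Bigr)^2.\label{mbound}
\end{equation}
\end{lemma}

\pf By (\ref{crum}) with $s=2$,
\begin{equation}
\chi(z)\chi(z')\,\frac{m(z')-m(z)}{z'-z}=\langle\pi(z)\pi(z')\rangle.\label{two}
\end{equation}
For nonreal $z$ and $z'=\bar z$ the Wronskian does not vanish. Hence $\chi(z)\ne0$ and $\Im m/\Im z>0$. For real $z\notin(a,b)$ all $\pi_I(z)$ have the same sign, so again $\chi(z)\neq0$. Thus the rational function $m$ preserves the upper half-plane and has the form (\ref{m}). The expansion $\chi=z^{N_b}-z^{N_b-1}\partial_1\log\tau+\dots$ gives $\sum\mu_j=-u/2$.

Taking $z=a$, $z'=b$ in (\ref{two}) we get $m(b)>m(a)$, that is,
\[
\sum_j\frac{\mu_j}{(b-\gamma_j)(\gamma_j-a)}<1.
\]
It follows that $\sum\mu_j\le\ell^2/4$ and $|m(b)-b|\le\ell$. This also proves the first bound in (\ref{mbound}).

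Let the superscript $b$ refer to the matrix whose rows are multiplied by $b-\kappa_n$. Then (\ref{two}) with $z'=b$ reads $(m(z)-m(b))\Phi(z)=(z-b)\Phi^b(z)$. Its logarithmic derivative gives
\[
\partial_1m(z)=\partial_1m(b)+\bigl(m^b(z)-m(z)\bigr)\bigl(m(z)-m(b)\bigr).
\]
Since $\partial_1m(b)=(u-u^b)/2$ and $|z-b|\le d+\ell$, we obtain
\[
|\partial_1m(z)|\le\frac{\ell^2}4+\frac{\ell^2}{2d}\Bigl(\frac{\ell^2}{4d}+d+2\ell\Bigr)\le\ell^2\Bigl(1+\frac\ell d\Bigr)^2.\quad\blacksquare
\]

For $k_I>0$ we set $\rho=\Im m(x,k)$. By (\ref{m}), the Cauchy--Schwarz inequality and (\ref{two}),
\begin{equation}
k_I\le\rho\le k_I+\frac{\ell^2}{4k_I},\qquad|m-k|^2\le\frac{\ell^2\rho}{4k_I},\qquad\langle|\pi(k)|^2\rangle=\frac{\rho}{k_I}|\chi(k)|^2.\label{rho}
\end{equation}
In particular, there is a unique real operator
\[
A=(\partial_1-k_R)^2+\alpha(x)(\partial_1-k_R)+\beta(x)
\]
that annihilates $\Phi(x,k)$. Let a tilde refer to the matrix whose rows are multiplied by $|k-\kappa_n|^2$. By (\ref{crum}) for the points $k,\bar k,z$,
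\begin{equation}
A\Phi(x,z)=(z-k)(z-\bar k)\widetilde\Phi(x,z).\label{A}
\end{equation}

\begin{lemma}\label{coeff}
For $k_I>0$ and $\Lambda=\ell+k_I$ we have $|\alpha|\le40\Lambda$ and $|\beta|\le400\Lambda^2$.
\end{lemma}

\pf By the Galilean substitution we may assume $k_R=0$. Fix $x$ and let $z_1,z_2$ be the roots of $z^2+\alpha z+\beta$. Dividing (\ref{A}) by $\Phi(x,z)$ we get
\begin{equation}
Q(z):=(m-z_1)(m-z_2)+\partial_1m=(z-k)(z-\bar k)\frac{\widetilde\chi(z)}{\chi(z)}.\label{Q}
\end{equation}
The radii $R$ for which the circle $|z|=R$ comes within $3\ell$ of $[a,b]\cup\{z_1,z_2\}$ form a set of measure at most $19\ell$. Choose $R\in(|k|,|k|+20\ell)$ outside this set. On the circle, by (\ref{mbound}),
\[
\frac{Q(z)}{(z-z_1)(z-z_2)}=(1+\varepsilon_1)(1+\varepsilon_2)+\varepsilon_3,\qquad|\varepsilon_{1}|,|\varepsilon_2|\le\tfrac1{36},\quad|\varepsilon_3|\le\tfrac29.
\]
So this ratio has positive real part.

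Each of $\chi$ and $\widetilde\chi$ has $N_b$ zeros in $(a,b)$, and this interval lies on one side of the circle. By (\ref{Q}) the winding number of $Q$ along the circle is therefore $2$. Hence $|z_1|,|z_2|<R\le20\Lambda$. $\blacksquare$

The total Green's function of \cite{BPPgreen,BPP} is
\begin{align}
\Go(x,x',k)={}&-\frac{\sgn T}{2\pi}\int ds\,\theta\bigl((s^2-k_I^2)T\bigr)\Phi(x,k_R+is)\Psi(x',k_R+is)\notag\\
&-\theta(-T)\sum_{\kappa_n<k_R}\res_{z=\kappa_n}\Phi(x,z)\Psi(x',z).\label{G}
\end{align}
We use two published facts, both valid for every TNN matrix \cite[Secs.~2--4]{BPP}, \cite[Sec.~2]{Wu}. The sum of all the residues in (\ref{G}) is zero, and $\Go$ obeys (\ref{green}).

The function $\Go$ is real and even in $k_I$. For $T\ne0$ it extends continuously to all $k\ne\kappa_n$. We take $k_I\ge0$ from now on. For $k_I>0$, Cauchy's theorem gives
\begin{equation}
\Go(x,x',k)=-\frac1\pi\Im\int_k^\infty\Phi(x,z)\Psi(x',z)\,dz.\label{ray}
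\end{equation}
The path is the upward vertical ray if $T>0$, and either horizontal ray if $T<0$. Indeed, for $T<0$ the residues in (\ref{G}) move the segment $[\bar k,k]$ to the left of all the poles or, equivalently, to the right of them. The same formulas with $\Phi=\Psi^{-1}=e_z$ give a Green's function $\Go_0$ for $u=0$.

\begin{lemma}\label{decay}
For a fixed multisoliton or zero potential, $k_I>0$ and $q=(\Re k,\Re k^2)$, we have $e^{-q(x-x')}(|\Go|+|\partial_1\Go|)\to0$ as $r\to\infty$.
\end{lemma}

\pf The product $\chi(x,z)\xi(x',z)$ is bounded for $\Im z\ge k_I$. Put $z=k+\zeta$ and $X_k=X+2k_RT$. Relative to its value at $k$, the exponent in (\ref{ray}) is $\zeta X_k+2ik_I\zeta T+\zeta^2T$.

For $T<0$ take the ray $\zeta=\pm s$, $s>0$. For $T>0$ rotate the path to $\zeta=se^{i\pi/3}$ or $\zeta=se^{2i\pi/3}$. In each case choose the ray on which $X_k\Re\zeta\le0$. The expression in the lemma is then at most $C\int_0^\infty(1+s)e^{-(s|X_k|+s^2|T|)/2}ds$, which tends to zero. $\blacksquare$

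\section{Green's function generated by two solutions}

In this section $u$ is any smooth real function. We also need auxiliary operators $\Lo'=-\partial_2+\partial_1^2+p_1\partial_1+p_0$ with smooth real coefficients. A row $f=(f_1,f_2)$ of smooth real solutions is called a \emph{generating pair} if the matrix $Y$ with rows $f$ and $\partial_1f$ has determinant $\omega>0$ on the whole plane.

Given $\nu\in\Rs$ and $\Lambda>0$, define $\alpha$ and $\beta$ by
\[
(\partial_1-\nu)^2f+\alpha(\partial_1-\nu)f+\beta f=0.
\]
Define the envelope of the pair and the heat singularity by
\begin{align}
E(x,x')&=\max\bigl\{|g(x)|:\ g\in\operatorname{span}_{\Rs}f,\ \ g(x')^2+\Lambda^{-2}\bigl((\partial_1-\nu)g(x')\bigr)^2\le1\bigr\},\label{E}\\
\Gamma(x,x')&=\frac{\theta(T)}{\sqrt T}\,e^{-(X+2\nu T)^2/4T}.
\end{align}
Our assumption on $\Lo$ and its pair is
\begin{equation}
|\alpha|\le\Lambda,\qquad|\beta|\le\Lambda^2,\qquad|u|\le\Lambda^2\qquad\text{on }\Rs^2.\label{hyp}
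\end{equation}
The Galilean substitution and the scaling $x\mapsto(\Lambda x_1,\Lambda^2x_2)$ reduce everything to $\nu=0$, $\Lambda=1$. Under the scaling, Green's functions and $\Gamma$ acquire the factor $\Lambda$. We use this normalization in the two lemmas and in the proof of the theorem below. Then $E(x,x')=|f(x)Y(x')^{-1}|$.

Let $f$ be a generating pair of $\Lo'$, and let $g$ be a smooth real function. Put $F=\Lo'g$ and $\sigma=\partial_1^2g+\alpha\partial_1g+\beta g$. Define the column $w(x)\in\Rs^2$ by
\begin{equation}
g=fw,\qquad\partial_1g=(\partial_1f)w.\label{w}
\end{equation}
Differentiating (\ref{w}) and using $\Lo'f=0$, we find
\begin{equation}
f\,\partial_1w=0,\qquad(\partial_1f)\,\partial_1w=\sigma,\qquad f\,\partial_2w=\sigma-F.\label{dw}
\end{equation}
Hence the Jacobian of the map $w$ is
\begin{equation}
\det(\partial_1w,\partial_2w)=-\frac{\sigma(\sigma-F)}\omega.\label{J}
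\end{equation}
Where $\Lo'=\Lo$ we have $\partial_2f=-\alpha\partial_1f-(\beta+u)f$. Cross-differentiating the first and third relations in (\ref{dw}) then gives
\begin{equation}
(\partial_1f)\,\partial_2w=\partial_1(\sigma-F)-\alpha\sigma.\label{dw2}
\end{equation}

The point of (\ref{J}) is that the Jacobian has a fixed sign off the support of $F$. This gives the following two properties, which need no bounds on the coefficients.

\begin{lemma}\label{max}
Let $F\in C_0^\infty$ and $w\to0$ at infinity. Then
\begin{equation}
\int\frac{\sigma^2}\omega\,dx\le\int\frac{F^2}\omega\,dx.\label{energy}
\end{equation}
Moreover, $w(\Rs^2)\cup\{0\}=w(K)$ for every nonempty compact set $K\supset\operatorname{supp}F$. In particular, $F=0$ implies $g=0$.
\end{lemma}

\pf Let $\varphi\in C^\infty(\Rs^2)$ vanish near $0$. Then $\varphi\,dy_1\wedge dy_2$ is the differential of the form
\[
\Bigl(\int_0^1\varphi(sy)s\,ds\Bigr)(y_1dy_2-y_2dy_1),
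\]
which also vanishes near $0$. The pullback of this form by $w$ has compact support. Stokes' theorem and (\ref{J}) give
\begin{equation}
\int\varphi(w)\frac{\sigma^2}\omega\,dx=\int\varphi(w)\frac{\sigma F}\omega\,dx.\label{null}
\end{equation}
Take $0\le\varphi\le1$, apply the Cauchy--Schwarz inequality, and let $\varphi$ increase to $1$ on $\Rs^2\setminus\{0\}$. On the set $\{w=0\}$ we have $\partial_1w=0$, and hence $\sigma=0$, almost everywhere. This proves (\ref{energy}).

Now take $\varphi\ge0$ vanishing exactly on $w(K)\cup\{|y|\le\varepsilon\}$. The right-hand side of (\ref{null}) is then zero. Letting $\varepsilon\to0$, we see that $\sigma=0$, and so $\partial_1w=0$, on the open set $O=\{x:w(x)\notin w(K)\cup\{0\}\}$.

If $x\in O$, it follows that $w$ equals $w(x)\ne0$ on the whole horizontal line through $x$. This is impossible, so $w(\Rs^2)\subset w(K)\cup\{0\}$. Finally, $w(\Rs^2)$ is connected and has $0$ in its closure. Therefore $0\in w(K)$. $\blacksquare$

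Let $B_s(y)$ be the open square with centre $y$ and half-side $s$, and let $B_s=B_s(0)$. We use the standard interior parabolic estimate \cite{LSU}: if $|u|\le1$ and $K$ is a compact subset of an open set $U$, then
\begin{equation}
\sup_K\bigl(|g|+|\partial_1g|\bigr)\le C(K,U)\bigl(\|g\|_{L^2(U)}+\sup_U|\Lo g|\bigr).\label{int}
\end{equation}

\begin{lemma}\label{local}
Let $\Lo$ and its pair obey (\ref{hyp}), and let $\Lo'$ and its pair coincide with them in $B_3(y)$. Suppose that $\Lo'g=F\in C_0^\infty(B_{1/2}(y))$ and $w\to0$ at infinity. Then for all $x\in\Rs^2$
\begin{equation}
|g(x)|\le C\int\bigl(1+\Gamma(x,x')\bigr)E(x,x')|F(x')|\,dx',\label{apriori}
\end{equation}
where $E$ is the envelope of the pair of $\Lo'$ and $C$ is an absolute constant.
\end{lemma}

\pf Take $y=0$. By a constant change of basis, assume that $Y(0)$ is the unit matrix. All constants below are absolute.

\emph{Step 1: $Y$ and $Y^{-1}$ are bounded in $B_3$.} For a constant unit column $v$ put $n(x_2)=\int_{-1}^1(fv)^2dx_1$. The function $fv$ solves a second order equation in $x_1$ with bounded coefficients. Hence $n(x_2)$ is comparable with $|Y(x)v|^2$ for $|x_1|\le3$. The relation $\partial_2f=-\alpha\partial_1f-(\beta+u)f$ gives $|n'|\le Cn$, and the claim follows.

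Consequently $\partial_1Y^{-1}$ and $\omega^{\pm1}$ are bounded in $B_3$. Also, $E(x,x')$ is comparable with $|f(x)|$ for $x'\in B_3$, and $|f|$ is comparable with $1$ in $B_3$.

\emph{Step 2: removal of the singularity.} Let $h$ be the solution of $\Lo h=F$ that is bounded in the strip $|x_2|<3$ and vanishes for $x_2<-1$. By the parabolic comparison principle,
\[
|h(x)|\le C\int\Gamma(x,x')|F(x')|\,dx'.
\]
In particular, $|h|\le C\|F\|_1$ in $B_3\setminus B_{3/4}$.

Take $\zeta\in C_0^\infty(B_2)$ equal to $1$ on $B_1$, and put $g_*=g-\zeta h$. Then $F_*=\Lo'g_*=-[\Lo,\zeta]h$ is supported in $\overline B_2\setminus B_1$. By (\ref{int}), $|F_*|\le C\|F\|_1$. Let $w_*$ and $\sigma_*$ correspond to $g_*$. Since $w_*\to0$ at infinity, (\ref{energy}) gives
\begin{equation}
\|\sigma_*\|_{L^2(B_3)}\le C\|F\|_1.\label{sigma}
\end{equation}

\emph{Step 3: oscillation of $w_*$.} Put $v(x_2)=\int\psi(x_1)w_*(x)\,dx_1$, where $\psi\in C_0^\infty(-1,1)$ has integral $1$. By (\ref{dw}), in $B_3$,
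\[
|w_*(x)-v(x_2)|\le C\|\sigma_*(\cdot,x_2)\|_{L^2(-3,3)}.
\]
By (\ref{dw}), (\ref{dw2}) and one integration by parts in $x_1$,
\[
|v'(x_2)|\le C\bigl(\|\sigma_*(\cdot,x_2)\|_{L^2(-3,3)}+\|F\|_1\bigr).
\]
Together with (\ref{sigma}) this gives $\|w_*-v(0)\|_{L^2(B_3)}\le C\|F\|_1$. Applying (\ref{int}) to $g_*-fv(0)$, we get $|w_*-v(0)|\le C\|F\|_1$ on $\overline B_2$.

\emph{Step 4: the global bound.} By Lemma~\ref{max}, the set $w_*(\overline B_2)$ contains $0$ and all values of $w_*$. By Step 3 its diameter is at most $C\|F\|_1$. Hence $|w_*|\le C\|F\|_1$ on the whole plane. Now $g=fw_*+\zeta h$, and Step 1 gives (\ref{apriori}). $\blacksquare$

\begin{theorem}\label{general}
Let $u$ be smooth and real, and let $\Lo$ have a generating pair that obeys (\ref{hyp}). Then there is a real solution $\Go$ of both equations (\ref{green}) such that, almost everywhere,
\begin{equation}
|\Go(x,x')|\le C\bigl(\Lambda+\Gamma(x,x')\bigr)E(x,x'),\label{bound}
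\end{equation}
where $C$ is an absolute constant.
\end{theorem}

\pf We modify the pair far from the origin so that it becomes free. Write $f_1+if_2=e^{s+i\vartheta}$, so that $\partial_1\vartheta>0$. Let $0\le\zeta\le1$ be a compactly supported cutoff equal to $1$ on $B_j$, and put
\[
\vartheta_*(x)=\zeta(0,x_2)\vartheta(0,x_2)+\int_0^{x_1}(1-\zeta+\zeta\partial_1\vartheta)\,dx_1.
\]
Then $\vartheta_*-x_1$ is bounded and $\inf\partial_1\vartheta_*>0$. Hence, for small $\varepsilon$, the function $\vartheta_j=x_1+\zeta(\varepsilon x)(\vartheta_*-x_1)$ has $\partial_1\vartheta_j>0$. Put $s_j=\zeta s-(1-\zeta)x_2$.

The real and imaginary parts of $e^{s_j+i\vartheta_j}$ have positive Wronskian. They therefore form a generating pair of a unique operator $\Lo'=\Lo_j$. In $B_j$ this operator and its pair are the original ones. Outside a compact set $e^{s_j+i\vartheta_j}=e^{ix_1-x_2}$ and $p_1=p_0=0$.

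Given $F\in C_0^\infty$, let $K$ be a closed square containing the supports of $p_1$, $p_0$ and $F$. We look for a solution of $\Lo_jg=F$ in the form $g=\Go_0*h$, where $\Go_0$ is taken at $k=i$ and $h\in L^2(K)$. The equation becomes
\[
h+(p_1\partial_1+p_0)\Go_0*h=F.
\]
By parabolic regularity, the operator in the second term is compact on $L^2(K)$, and $g$ is smooth for every solution $h$. By Lemma~\ref{decay}, $w\to0$ at infinity. By Lemma~\ref{max}, the homogeneous equation has only the zero solution.

The Fredholm alternative thus gives a solution $g=R_jF$, which is the only one with $w\to0$. By this uniqueness, $R_j\Lo_j\varphi=\varphi$ for $\varphi\in C_0^\infty$. So the kernel of $R_j$ obeys both equations (\ref{green}) for $\Lo_j$.

By Lemma~\ref{local} and a partition of unity, this kernel is a function that obeys (\ref{bound}) on $B_j\times B_{j-4}$. The majorant is locally integrable and does not depend on $j$. A subsequence therefore converges weakly in $L^1_{\rm loc}(\Rs^4)$, and its limit has the required properties. $\blacksquare$

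The main source of generating pairs is a complex solution $\Phi$ with $m=\partial_1\log\Phi$ and $\rho=\Im m>0$. Take $f=(\Re\Phi,\Im\Phi)$, so that $\omega=\rho|\Phi|^2$. If $g=\Re(\lambda\Phi)$ with constant $\lambda$, then
\[
\rho\Im(\lambda\Phi)=(\Re m-\nu)g-(\partial_1-\nu)g.
\]
Evaluating this at $x'$ gives
\begin{equation}
E(x,x')\le\left(1+\frac{(\Re m(x')-\nu)^2+\Lambda^2}{\rho(x')^2}\right)^{1/2}\left|\frac{\Phi(x)}{\Phi(x')}\right|.\label{EPhi}
\end{equation}

\begin{corollary}
Let $u$ be any smooth, bounded, real potential. Suppose that $\Lo\Phi=0$, where $e^{-qx}|\Phi|$ is bounded above and away from zero, $m$ and $\partial_1m$ are bounded, and $\inf\Im m>0$. Then an extended resolvent exists at $q$, and $|M|\le C(1+\theta(T)/\sqrt T)$.
\end{corollary}

\pf Take $\nu=0$. The real and imaginary parts of $\partial_1m+m^2+\alpha m+\beta=0$ show that $\alpha$ and $\beta$ are bounded. Now apply (\ref{bound}) and (\ref{EPhi}). $\blacksquare$

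\section{Green's functions and resolvent in the multisoliton case}

\subsection{Estimate with an absolute constant}

We return to the potentials of Section~2. For $k_I>0$ we use the pair $(\Re\Phi,\Im\Phi)$. For real $k\ne\kappa_n$ we use $(\Phi,\partial_k\Phi)$, whose Wronskian is $e_k^2\langle\pi(k)^2\rangle>0$ by (\ref{crum}). Let $E_k$ and $\Gamma$ be defined with $\nu=k_R$ and $\Lambda=\ell+k_I$.

\begin{theorem}\label{uniform}
There is an absolute constant $C$ such that, for all $N_a$, $N_b$ and $\kappa_n$, all TNN matrices $\Do$, all $k\ne\kappa_n$ and $T\neq0$,
\begin{equation}
|\Go(x,x',k)|\le C\bigl(\Lambda+\Gamma(x,x')\bigr)E_k(x,x').\label{main}
\end{equation}
For $k_I>0$ one has $E_k(x,x')\le\sqrt2\,(\Lambda/k_I)|\Phi(x,k)/\Phi(x',k)|$. In particular, (\ref{new}) holds.
\end{theorem}

\pf Let $k_I>0$. By Lemmas~\ref{herglotz} and~\ref{coeff}, (\ref{hyp}) holds with $40\Lambda$ in place of $\Lambda$. This replacement changes $E_k$ by a factor of at most $40$.

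The zeros of $\chi$ are real, so $|\chi(x,k)|\ge k_I^{N_b}$. Together with (\ref{rho}), this shows that $e^{qx}Y^{-1}$ is bounded for each fixed potential. By Lemma~\ref{decay}, the function $g=\int\Go(x,x',k)F(x')\,dx'$ has $w\to0$ for every $F\in C_0^\infty$. Lemma~\ref{local} with $\Lo'=\Lo$, applied to functions $F$ approximating a $\delta$-function, now gives (\ref{main}).

As $k_I\to0$, the pair $(\Re\Phi,k_I^{-1}\Im\Phi)$ tends to $(\Phi,\partial_k\Phi)$. Hence (\ref{main}) extends to real $k\ne\kappa_n$ by continuity. The bound for $E_k$ follows from (\ref{EPhi}) and (\ref{rho}), since $k_I^2+\ell^2/4+\Lambda^2\le2\Lambda^2$. $\blacksquare$

\subsection{Behavior at infinity}

Let $\Ko$ be a compact subset of the open upper half-plane, and let $k\in\Ko$. In this subsection the positive constants $c$, $C$, $r_0$, and those implied by $O(\cdot)$, depend \emph{only on $a$, $b$ and $\Ko$}. We put
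\begin{equation}
Z(x,k)=\partial_k\log\Phi(x,k)=x_1+2kx_2+\frac{\partial_k\chi}{\chi}.
\end{equation}
By Lemma~\ref{herglotz}, the derivatives $\partial_1\log\Phi=m$ and $\partial_2\log\Phi=\partial_1m+m^2-u$ are bounded by $C$ in a neighbourhood of $\Ko$. By Cauchy's estimates, $Z$ and $\partial_kZ$ are Lipschitz in $x$ with constant $C$.

\begin{lemma}\label{ratio}
The quantities $|\widetilde\chi(x,k)/\chi(x,k)|$ and $|\Phi(x,k)\Psi(x,k)|$ lie between $c$ and $C$.
\end{lemma}

\pf The function $\eta(z)=\widetilde\chi(x,z)/\chi(x,z)$ is holomorphic and has no zeros on the Riemann sphere minus $[a,b]$, and $\eta(\infty)=1$. Let $d=\frac12\min_{\Ko}k_I$. By (\ref{A}), (\ref{mbound}) and Lemma~\ref{coeff}, $|\eta|\le C$ on the curve $\dist(z,[a,b])=d$, and hence outside it. Harnack's inequality for the nonnegative harmonic function $\log(C/|\eta|)$ gives $|\eta(k)|\ge c$.

Now let a hat refer to the matrix whose rows are multiplied by $|k-\kappa_n|^{-2}$. By (\ref{rho}),
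\[
\xi(k)=\frac{\widehat\chi(\bar k)}{\widehat{\langle|\pi(k)|^2\rangle}}=\frac{k_I}{\widehat\rho\,\widehat\chi(k)},\qquad\text{so that}\qquad\Phi\Psi=\frac{k_I}{\widehat\rho}\,\frac{\chi(k)}{\widehat\chi(k)}.
\]
The tilde operation takes the matrix with a hat to $\Do$. So the first assertion applies to the last ratio. $\blacksquare$

\begin{lemma}\label{bilip}
For $r\ge r_0$ we have $cr\le|Z(x,k)-Z(x',k)|\le Cr$.
\end{lemma}

\pf Only the lower bound needs proof. Apply (\ref{w}) to the solution $g=\Re\partial_k\Phi=\Re(Z\Phi)$, and write $W=w_1-iw_2$. Then $\Re((W-Z)\Phi)=0$ and $\Re((W-Z)m\Phi)=\Re(\Phi\,\partial_km)$. Hence
\[
|W-Z|\le|\partial_km|/\rho\le C,
\]
and it suffices to prove the bound for $W$. We first establish three properties of this map.

(i) Differentiating (\ref{A}) at $z=k$ gives $\sigma=Ag=-2k_I\Im\widetilde\Phi(x,k)$. By Lemma~\ref{ratio}, $|\sigma|+|\partial_1\sigma|\le C|\Phi|$. Since $|Y^{-1}|\le C/|\Phi|$, relations (\ref{dw}) and (\ref{dw2}) give $|\nabla W|\le C$.

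(ii) By (\ref{J}) and Lemma~\ref{ratio}, the Jacobian of $W$ satisfies
\[
J_W=\frac{\sigma^2}{\rho|\Phi|^2}\ge c\sin^2\arg\widetilde\Phi(x,k).
\]
By (\ref{rho}), $k_I\le\partial_1\arg\widetilde\Phi\le C$. So the mean of $J_W$ over every horizontal segment of length $2\pi/k_I$ is at least $c$.

(iii) For each fixed potential, $W-x_1-2kx_2$ is bounded. Thus $W$ is a proper map of degree $1$, and $\int\varphi(W)J_W\,dx=\int\varphi$ for all $\varphi\in C_0(\Cs)$.

Suppose that the lower bound fails. Then there are potentials, points $k^{(j)}\in\Ko$, and points $x^{(j)},x'^{(j)}$ at distance $r_j\to\infty$, such that the maps
\[
U_j(y)=r_j^{-1}\bigl(W_j(x'^{(j)}+r_jy)-W_j(x'^{(j)})\bigr)
\]
tend to zero at the unit vectors $(x^{(j)}-x'^{(j)})/r_j$. By (i), a subsequence converges locally uniformly to a Lipschitz map $U$ with $U(0)=U(y_0)=0$ for some $|y_0|=1$.

Jacobians of uniformly Lipschitz maps are weak-$*$ continuous under such convergence \cite{Resh}. So (ii) gives $J_U\ge c$ almost everywhere. Hence $|\nabla U|^2\le CJ_U$, and $U$ is a nonconstant map of bounded distortion. Such a map is open \cite{Resh}. The images of disjoint discs around $0$ and $y_0$ therefore share an open set.

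On the other hand, (iii) and Fatou's lemma give $\int\varphi(U)J_U\le\int\varphi$ for all $\varphi\ge0$ in $C_0(\Cs)$. By the area formula, almost every point has at most one preimage under $U$. This is a contradiction. $\blacksquare$

\begin{theorem}\label{asympt}
For $k\in\Ko$ and $r\ge r_0$, uniformly in the number of solitons, in the parameters $\kappa_n\in(a,b)$ and in the TNN matrix $\Do$,
\begin{equation}
\Go(x,x',k)=\frac1\pi\Im\frac{\Phi(x,k)\Psi(x',k)}{Z(x,k)-Z(x',k)}+O\left(\frac1{r^2}\left|\frac{\Phi(x,k)}{\Phi(x',k)}\right|\right).\label{as}
\end{equation}
Consequently $|\Go|\le Cr^{-1}|\Phi(x,k)/\Phi(x',k)|$. The reverse inequality, with $c$ in place of $C$, holds at some point $x$ of every horizontal segment of length $2\pi/k_I$ lying at distance at least $r_0$ from $x'$.
\end{theorem}

\pf We apply the preceding results on a slightly larger compact set. Write
\[
\Phi(x,z)\Psi(x',z)=e^{S(z)}\Omega(z),\qquad S=\log\frac{\Phi(x,z)}{\Phi(x',z)},\quad\Omega=\Phi(x',z)\Psi(x',z).
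\]
Near $k$ we have $|\Omega|+|\Omega'|\le C$ and $|S''|\le Cr$. By Lemma~\ref{bilip}, $|S'(k)|\ge cr$.

Put $k'=k-\delta\,\overline{S'(k)}/|S'(k)|$ with a small constant $\delta>0$. On the segment $[k',k]$,
\[
|S'(z)|\ge cr,\qquad\Re\bigl(S(z)-S(k)\bigr)\le-cr|z-k|.
\]
By (\ref{ray}),
\[
\Go(x,x',k)=\Go(x,x',k')+\frac1\pi\Im\int_{k'}^ke^{S}\Omega\,dz.
\]
Since $\Gamma\le C$ for $r\ge1$, Theorem~\ref{uniform} bounds the first term by
\[
C|e^{S(k')}|\le Ce^{-c\delta r}|e^{S(k)}|.
\]

In the integral we integrate by parts once. The boundary term at $k$ is the leading term of (\ref{as}), and the one at $k'$ is exponentially small. The remaining integral is $O(r^{-2}|e^{S(k)}|)$, because $|(\Omega/S')'|\le C/r$. This proves (\ref{as}) for $T\ne0$, and the case $T=0$ follows by continuity.

By Lemmas~\ref{ratio} and~\ref{bilip}, the fraction in (\ref{as}) has modulus comparable with $r^{-1}|e^{S(k)}|$. Along a horizontal segment of length $2\pi/k_I$ its argument increases by at least $2\pi-O(1/r)$, since $\rho\ge k_I$. So it is purely imaginary at some point of the segment. After increasing $r_0$, this gives the last assertion. $\blacksquare$

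\subsection{Extended resolvent and infinite-soliton limits}

The complement of the closed polygon $\Po$ consists of three kinds of points, and we associate a value of $k$ with each.
\begin{itemize}
\item If $q_2\le q_1^2$, we define $k$ by $q=(\Re k,\Re k^2)$ and $k_I\ge0$.
\item If $q$ lies in the lens between the parabola $q_2=q_1^2$ and its chord over $(\kappa_n,\kappa_{n+1})$, we take any real $k$ in this interval.
\item In the remaining part of the interior of the parabola, we take any real $k\notin[\kappa_1,\kappa_{\No}]$.
\end{itemize}
By (\ref{G}), Cauchy's theorem and the vanishing of the sum of the residues, $\Go(x,x',k)$ does not depend on the choice of $k$ in the last two cases. We put $M(x,x';q)=e^{-q(x-x')}\Go(x,x',k)$, which is the kernel of \cite{BPP}.

\begin{corollary}\label{resolvent}
Let $\Do$ be any TNN matrix and let $q\notin\Po$. Then $M$ is an extended resolvent, and
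\begin{equation}
|M(x,x';q)|\le C\Bigl(1+\frac{\theta(T)}{\sqrt T}\Bigr)\times
\begin{cases}(1+r)^{-1},&q_2<q_1^2,\\ 1,&q_2=q_1^2,\\ e^{-\varepsilon r},&q_2>q_1^2,\end{cases}
\end{equation}
with $C$ and $\varepsilon>0$ independent of $\Do$.

For $q_2<q_1^2$ one can take $C=C_0^{N_b}$, where $C_0$ depends only on $a$, $b$ and $q$. This exponential growth cannot be avoided. There is $\lambda_0>1$ such that, for every large $N$, some totally positive potential with $N_a=N_b=N$ and $\kappa_n\in(a,b)$ has $\sup_{r\ge1}|M|\ge\lambda_0^N$.
\end{corollary}

\pf For $k_I>0$ we have $k_I^{N_b}\le|\chi(x,k)|\le\max_{\kappa\in[a,b]}|k-\kappa|^{N_b}$. The case $q_2<q_1^2$ thus follows from Theorems~\ref{uniform} and~\ref{asympt}.

For real $k\ne\kappa_n$, use the basis $\Phi=e_k\chi$ and
\[
\partial_k\Phi-(x_1'+2kx_2')\Phi=e_k\bigl((X+2kT)\chi+\partial_k\chi\bigr).
\]
The functions $\chi$, $\partial_k\chi$ and their $x_1$-derivatives are bounded uniformly in $\Do$. The Wronskian is at least $e_k^2\min_I\pi_I(k)^2$. Hence (\ref{main}) gives
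\begin{equation}
|\Go(x,x',k)|\le C\bigl(1+\theta(T)/\sqrt T\bigr)(1+r)\,e^{kX+k^2T}.\label{real}
\end{equation}

If $q_2>q_1^2$, then $q$ is an interior point of the convex hull of finitely many points $(k_j,k_j^2)$, with all $k_j$ admissible for $q$. Hence $\min_j(k_jX+k_j^2T)\le q(x-x')-2\varepsilon r$ for some $\varepsilon>0$, and (\ref{real}) gives the claim.

Let $q=(k,k^2)$. For $T>0$ the bound is immediate from (\ref{G}), since $\chi\xi$ is bounded on the line $\Re z=k$. For $T<0$ apply (\ref{real}) at $k\pm\delta$, with $\delta$ small and a suitable sign. This gives the extra factor $e^{-\delta|X+2kT|-\delta^2|T|}$, which absorbs $1+r$.

For the last assertion, choose disjoint closed intervals $\Delta_-<\Delta_+$ in $(a,b)$ such that the values of $|k-\kappa|$ on one of them exceed those on the other by a factor $\lambda>1$. Place $N$ equally spaced parameters in each interval, and take $\Do_{nj}=\kappa_n^{j-1}$. This matrix is totally positive.

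At the points $x=(\pm N^4+O(1),0)$, let $I_\pm$ be the set of indices of the parameters in $\Delta_\pm$. Every other $I$ has $\tau_I/\tau_{I_\pm}\le(CN)^{N^2}e^{-cN^3}$. There are at most $4^N$ sets $I$, so $\chi(x,k)=\pi_{I_\pm}(k)(1+o(1))$. Placing $x$ and $x'$ on opposite sides in the appropriate order, we get $|\chi(x,k)/\chi(x',k)|\ge\lambda^N/2$. The lower bound in Theorem~\ref{asympt} then gives $\sup_{r\ge1}|M|\ge c\lambda^NN^{-4}$. $\blacksquare$

So the bound (\ref{old}) does not survive when the number of solitons tends to infinity. The bound in terms of the Jost solution does.

\begin{corollary}
Let $u$ be a locally uniform limit of TNN multisoliton potentials with parameters in $(a,b)$ and arbitrary $N_a$, $N_b$. Then for every $k$ with $k_I>0$ there are a solution $\Phi$ of $\Lo\Phi=0$ without zeros and a solution $\Go$ of (\ref{green}) such that
\[
|\Go(x,x')|\le\frac{C(a,b,k)}{1+r}\Bigl(1+\frac{\theta(T)}{\sqrt T}\Bigr)\left|\frac{\Phi(x)}{\Phi(x')}\right|.
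\]
Here $\Phi$ and $\Go$ are limits, along a subsequence, of the normalized Jost solutions and of the total Green's functions.
\end{corollary}

\pf The functions $\Phi_j(x,k)/\Phi_j(0,k)$ have uniformly bounded logarithmic gradients. So a subsequence converges locally uniformly to a function $\Phi$ without zeros. By Theorems~\ref{uniform} and~\ref{asympt}, the kernels $\Go_j$ obey the stated estimate with $\Phi_j$ in place of $\Phi$. A further subsequence therefore converges weakly in $L^1_{\rm loc}(\Rs^4)$. Since the potentials converge locally uniformly, the equations and the estimate pass to the limit. $\blacksquare$

\begin{remark}
This class of potentials contains Marchenko's closure of the reflectionless KdV potentials \cite{Mar}, as well as two-dimensional limits with infinitely many rays.
\end{remark}

\begin{remark}
We have not studied $M$ for $q\in\Po$. The constants in Corollary~\ref{resolvent} are not claimed to be uniform as $q$ approaches $\Po$; the estimate that is uniform in the spectral parameter is (\ref{main}). The constants in Theorem~\ref{asympt} come from a compactness argument and are not explicit.
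\end{remark}

\end{document}
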